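# Star height up to intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that every regular language is a finite intersection of languages of star height at most three. Star height is meant in the ordinary sense, without complement, where the hierarchy is infinite. The proof simulates a finite monoid, up to an affine error, by expressions that use no Boolean operation other than union. Its main tools are a synchronising prefix code and a lemma on sumsets in cyclic groups.

---

Regular expressions in this paper use union, concatenation and Kleene star only. The star height of a language is the least depth to which stars must be nested in an expression for it. A language of large star height can be an intersection of languages of small star height. For example, take the words over $\{a,b\}$ in which each letter occurs a multiple of $n$ times. The star height of this language grows with $n$ [GH08], yet it is the intersection of $b^*((ab^*)^n)^*$ and $a^*((ba^*)^n)^*$. We show that every regular language decomposes in this way.

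**Theorem 1.** *Every regular language is a finite intersection of languages of star height at most three. It is also a finite union of intersections of two such languages.*

Eggan [Egg63] introduced star height and identified it with the least cycle rank of a nondeterministic automaton for the language. It is unbounded, even over two letters [DS66], and it is computable, by algorithms of Hashiguchi [Has88], Kirsten [Kir05] and Bojańczyk [Boj17]. For decades it was unknown whether the hierarchy stays infinite when Boolean operations are allowed; see [PST92]. In September 2026, OpenAI [OAI26a, OAI26b] proved that with complement, three nested stars always suffice. That proof recovers a computation by intersecting two expressions, and then puts the intersection under another star. Theorem 1 gives the same bound with no complement, and with intersection only at the root. In terms of automata, every regular language is accepted by a conjunction of nondeterministic automata of cycle rank at most three.

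The proof borrows several ideas. Encoding a state in the position where a word is cut appears in [PST92]. From [OAI26a, OAI26b] we take affine errors, the use of the local lemma to hide the neighbourhood of a cut, and the idea of a clock that matches information held on the two sides of a cut. Those papers parse a word into pieces, some of which cannot be cut. These exceptional pieces are what requires the inner intersection.

The contribution of this paper is to remove the exceptions. We construct a clock that has no exceptional values (Lemma 6). We also let the two sides of a cut disagree about where the pieces end, and we control this disagreement with a synchronising code. We do not know if the constant three is optimal.

Section 1 reduces Theorem 1 to the existence of a cutting system. Section 2 presents three tools, and Section 3 constructs the cutting system.

## 1. Reduction to cutting systems

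Fix a morphism $\alpha:A^*\to M$ into a finite monoid that recognises the given language. Let $V$ be the vector space over $\mathbb F_2$ with basis $(e_m)_{m\in M}$. The monoid acts linearly on the left, by $m\,e_{m'}=e_{mm'}$.

Consider a prefix code $F\subseteq A^+$, whose words we call *frames*, and a function $\beta:F\to V$. For frames $f,f_1,\dots,f_n$ define
$$\Phi_f(y)=\alpha(f)y+\beta(f),\qquad \Phi_{f_1\cdots f_n}=\Phi_{f_1}\circ\dots\circ\Phi_{f_n}.$$
Then $\Phi_w(y)=\alpha(w)y+\Phi_w(0)$ for $w\in F^*$. Put
$$K_{x,y}=\{w\in F^*:\Phi_w(y)=x\},$$
and let $Z$ be the set of words with no prefix in $F$.

A *cutting system* consists of $F$, $\beta$, a number $R$, and languages $P_x,Q_y$ for $x,y\in V$, such that:

1. the languages $P_x$, $Q_y$, $F\cap K_{x,y}$ and $Z\cap\alpha^{-1}(m)$ have star height at most two;
2. $P_xQ_y\subseteq K_{x,y}$;
3. every word of $F^R$ has a prefix $w\in F^+$ such that $w\in P_xQ_y$ whenever $\Phi_w(y)=x$.

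**Theorem 2.** *Every morphism into a finite monoid has a cutting system.*

*Proof of Theorem 1 from Theorem 2.* Let $S_{x,y}$ be the set of words in $K_{x,y}$ with fewer than $R$ frames. It has star height at most two. We have
$$K_{x,y}=S_{x,y}\ \cup\ \bigcup_{z\in V}P_x\Big(\bigcup_{z'\in V}Q_{z'}P_{z'}\Big)^*Q_z\,S_{z,y},$$
where $\supseteq$ follows from item 2, and $\subseteq$ from repeated use of item 3. Therefore
$$K'_{x,y}=\bigcup_{m\in M}K_{x,my}\,\big(Z\cap\alpha^{-1}(m)\big)$$
has star height at most three.

Every word $w$ factors uniquely as $w_1w_2\in F^*Z$, and it belongs to $K'_{x,y}$ exactly when $x=\alpha(w)y+\Phi_{w_1}(0)$. It follows that
$$\alpha^{-1}(m)=\bigcup_{x\in V}\big(K'_{x,0}\cap K'_{x+e_m,\,e_1}\big).$$
This proves the second statement. The first follows by distributivity, because union does not increase star height. ∎

It is essential that words of $P_xQ_y$ may span several frames. Otherwise, a shortest word of $\bigcup_xP_x$ followed by a shortest word of $\bigcup_yQ_y$ would be a frame with only one possible cut, and one cut cannot serve two values of $x$.

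## 2. Codes, markers and a clock

We use the following standard facts. Left quotients do not increase star height. Substituting languages of star height at most one for the letters increases star height by at most one. A language is *bounded* if it is contained in $z_1^*\cdots z_n^*$ for some words $z_i$. Boundedness is preserved by finite unions, products and taking factors, and a regular bounded language has star height at most one [GS66].

### Synchronising codes

The first tool is a variant of Lazard elimination [BPR10]. Let $\alpha:\Sigma^*\to M$ be any morphism, with $\Sigma$ finite. Let $m_1,m_2,\dots$ run cyclically through $M$, and put $\theta_k=2^{\lceil k/|M|\rceil}$. Define $B_0=\Sigma$ and
$$C_k=\{b\in B_{k-1}: |b|<\theta_k,\ \alpha(b)=m_k\},\qquad B_k=C_k^*\,(B_{k-1}\setminus C_k).$$
Each $B_k$ is a prefix code, possibly empty, and $B_{k-1}^*=B_k^*C_k^*$. The words with no prefix in $B_k$ form the language $C_k^*\cdots C_1^*$.

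A *$B_k$-boundary* of a word is a position that ends a prefix in $B_k^*$. The $B_k$-boundaries are obtained from the $B_{k-1}$-boundaries by deleting those whose preceding factor is in $C_k$.

For a power of two $D\ge2$, write $R=|M|\log_2D$ and $B[D]=B_R$. The *type* of a word $w$ is the pair $(\alpha(w),\min(|w|,D))$.

**Lemma 3.** *Words in $B[D]$ have length at least $D$. If $K$ is $B_k$, or $C_k^*\cdots C_1^*$, or a left quotient of one of these, then the words of $K$ with a given type form a language of star height at most one.*

*Proof.* Suppose that all words have length at least $2^{i-1}$ before the $|M|$ steps with threshold $2^i$. These steps remove all words shorter than $2^i$, and the new words that they create have length at least $2^i$. The first statement follows by induction.

Call a language *simple* if it is a finite union of products of letters and stars $C^*$, where $C\subseteq\Sigma^+$ is finite and $\alpha$ is constant on $C$. Simple languages are closed under left quotients. Rewriting each $C^*$ as $C^0\cup\dots\cup C^{n-1}\cup C^nC^*$ shows that they are also closed under removing finitely many words. Hence the words of $K$ with a given value of $\min(|w|,D)$ form a simple language.

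The value of $\alpha$ on $C^n$ is ultimately periodic in $n$. So $C^*$ is a finite union of languages $C^i$ and $C^i(C^e)^*$, on each of which $\alpha$ is constant. Expand, and keep the products with the required value. ∎

Given a word $v$, define $s_1,\dots,s_R$ one after another. If the last nonempty word among $s_1,\dots,s_{k-1}$ exists and has length at least $\theta_k$, then $s_k$ is empty. Otherwise, $s_k$ is the prefix in $B_k$ of what remains of $v$ after $s_1\cdots s_{k-1}$. If there is no such prefix, the process is stuck. If it is never stuck, we call $(s_1,\dots,s_R)$ the *spine* of $v$.

**Lemma 4.** *The following hold for $B[D]$-boundaries.*

* *(a) The boundaries of $uv$ that lie more than $2|M|D$ letters into $v$ do not depend on $u$.*
* *(b) If $uv$ has at least $R$ boundaries strictly after $u$, then $v$ has a spine.*
* *(c) If $(s_1,\dots,s_R)$ is a spine, then $us_1\cdots s_R\in B[D]^*$ for every $u$, and no boundary lies strictly inside an $s_k$. The set of $k$ such that $s_k$ ends at a boundary depends only on $u$ and the types of $s_1,\dots,s_R$.*

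*Proof.* We show by induction that $us_1\cdots s_k\in B_k^*$, with no $B_k$-boundary strictly inside an $s_i$. If $s_k\in B_k$, this follows from $B_{k-1}^*=B_k^*C_k^*$ and $C_k^*B_k\subseteq B_k$. If $s_k$ is empty, then the last $B_{k-1}$-factor contains the last nonempty $s_i$, so it is too long to be in $C_k$.

At each step, the deletion of a boundary depends only on the type of the preceding factor. This factor consists of letters of $u$ and whole words $s_i$. This proves (c).

If the process is stuck at step $k$, then $uv$ has no $B_k$-boundary after $s_{k-1}$. It then has at most $k-1$ boundaries after $u$, which proves (b).

Whenever step $k$ looks for a prefix, the last nonempty $s_i$ is shorter than $\theta_k$. So the nonempty $s_i$ other than the last have total length below $\sum_{k\le R}\theta_k<2|M|D$. If the process is stuck, this bound covers the last one too. Beyond distance $2|M|D$, there are therefore either no boundaries, or only the end of the spine and the boundaries obtained by parsing from there. This proves (a). ∎

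### Markers

The second tool is a version of Krieger's marker lemma [Kri82].

**Lemma 5.** *For every finite alphabet $\Sigma$ and $d\ge1$ there is a set of words of length $4d$, called $d$-markers, with the following properties. Distinct occurrences of markers end more than $d$ positions apart, and the words with no marker as a factor form a bounded language.*

*Proof.* Call a word of length $2d$ *aperiodic* if it has no period $\le d$. A word of length $4d$ is a marker if its central factor of length $2d$ is aperiodic, and lexicographically greater than the aperiodic factors at all other positions. Two markers cannot occur within distance $d$, since each central factor would be greater than the other.

Consider a word with no marker. Aperiodic factors at distance at most $d$ are different. So every aperiodic factor with $d$ letters on each side has a strictly greater one within distance $d$. It follows that no aperiodic factor remains after removing $d|\Sigma|^{2d}$ letters from each end.

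In what remains, consecutive factors of length $2d$ overlap in $2d-1$ letters, so they have the same least period by the Fine–Wilf theorem [FW65]. The word therefore lies in one of finitely many languages $uz^*v$. ∎

### The clock

The third tool lets the two sides of a cut check a joint condition using only their lengths. The tag clock of [OAI26a, OAI26b] does this for equality, outside an exceptional set of total lengths. The next lemma handles any family of relations and has no exceptional set. Separating a pair from its reversal by differences is an idea from those papers, and the use of many primes goes back to Haight [Hai73].

**Lemma 6.** *Let $S,T$ be finite nonempty sets. There is a number $N$, which can be chosen coprime to any given number, with the following property. Suppose that every $\pi\in S\times T$ is assigned a set $E(\pi)\subseteq S\times T$ that contains $\pi$. Then there are a function $\lambda:\mathbb Z_N\to S\times T$ and sets $I_\sigma,J_\rho\subseteq\mathbb Z_N$ such that for all $n,\sigma,\rho$,*
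$$n\in I_\sigma+J_\rho\iff(\sigma,\rho)\in E(\lambda(n)).$$

*Proof.* Choose an odd prime $r$ and an injection $\mathrm{code}:S\times T\to\mathbb Z_r$. For a large $q$, a *coordinate* is an element of $\{1,2,3\}\times\mathbb Z_q$, and a *line* is a set $\{(1,x),(2,y),(3,x+y)\}$. There are $q^2$ lines, each coordinate lies on $q$ of them, and two lines share at most one coordinate.

Label each line $a$ with a pair $(\sigma_a,\rho_a)$, a residue $e_a\in\mathbb Z_r$, and one of the words *cautious* and *free*. For large $q$ we can use every label on more than $15q$ lines. Define $s_a,t_a\in\mathbb Z_r$ by
$$s_a+t_a=e_a,\qquad s_a-t_a=\mathrm{code}(\sigma_a,\rho_a).$$

Give each line two integers $u_a,z_a$, all of them distinct powers of ten. Give each coordinate $i$ its own prime $p_i\ne r$. Take it so large that signed sums of at most four of these integers are congruent modulo $p_i$ only if they are formally equal. All primes, including $r$, can avoid the divisors of the given number. Let
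$$\mathbb Z_N=\mathbb Z_r\times\prod_i\mathbb Z_{p_i},$$
and write $n_0$ and $n_i$ for the components of $n$. A residue modulo $p_i$ is *special* if it has the form $u_b+z_a$.

*The function $\lambda$.* For lines $a\ne b$, say that $n$ has *signature* $(b,a)$ if
$$n_0=s_b+t_a,\qquad n_i=u_b+z_a\ \text{ for } i\in a\setminus b,\qquad n_i\text{ is not special for } i\notin a\cup b.$$
In this case put $\lambda(n)=(\sigma_b,\rho_a)$. On elements with no signature, let $\lambda$ be a fixed constant.

To see that this is well defined, suppose that $n$ has another signature $(b',a')$. There are at least two coordinates in $a'\setminus b'$. They carry a special value different from $u_b+z_a$, so they lie on $b$, and hence $a'=b$. Symmetrically $a=b'$. Then $s_b+t_a=s_a+t_b$, so $(\sigma_a,\rho_a)=(\sigma_b,\rho_b)$, and both signatures give the same value.

*The sets $I_\sigma$.* Let $I^a$ be the set of elements $s$ such that $s_0=s_a$, such that $s_i=u_a$ for $i\notin a$, and, if $a$ is cautious, such that $s_i+z_a$ is not special for $i\in a$. Let $I_\sigma$ be the union of the $I^a$ with $\sigma_a=\sigma$.

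*The sets $J_\rho$.* For every $n$ and every $(\sigma,\rho)\in E(\lambda(n))$, choose a line $a$ with pair $(\sigma,\rho)$ and residue $n_0$ such that:

* (i) if $n$ has at most nine special components, then $a$ is cautious and avoids their coordinates, and otherwise $a$ is free;
* (ii) $n_i-u_a+u_b$ is not special, for every coordinate $i$ and every line $b\ne a$.

Among lines with the required label, (i) excludes at most $9q$. If (ii) fails at $i$, then $n_i=u_a-u_b+u_{b'}+z_{a'}$ for some $a',b'$. This formal sum is determined by $n_i$, and $u_a$ has a positive coefficient in it. So each coordinate excludes at most two lines, and (ii) excludes at most $6q$. A suitable line therefore exists. Put into $J_\rho$ the element $t$ given by
$$t_0=t_a,\qquad t_i=z_a\ \text{ for } i\in a,\qquad t_i=n_i-u_a\ \text{ for } i\notin a.$$

*Verification.* We have $n-t\in I^a$, which gives the implication from right to left. For the converse, take $t$ as above and $s\in I^b$. We must show that $(\sigma_b,\rho_a)\in E(\lambda(s+t))$.

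If $b\ne a$, then $s+t$ has signature $(b,a)$ by (ii), and we use $\pi\in E(\pi)$.

If $b=a$, then $s+t$ differs from $n$ only on $a$. When $a$ is cautious, neither element has a special component on $a$, so they have the same signatures. When $a$ is free, both have at least seven special components, so neither has a signature. In both cases $\lambda(s+t)=\lambda(n)$, and $(\sigma_a,\rho_a)\in E(\lambda(n))$ by the choice of $a$. ∎

## 3. Cutting systems exist

This section proves Theorem 2. We will cut a frame near its beginning. The right side of the cut knows neither the letters just before it nor where the current frame ends. We first describe its uncertainty by a short list of alternatives. Then we choose $\beta$ so that, at some place in the frame, all alternatives give the same value of $\Phi$. Finally, the clock makes this value correct for every left side that can be attached.

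### Constants and tags

The following constants depend only on $M$. Let $\omega=2|M|+5$ and $c=2\omega+6$. Let $g>2c+2$ be a power of two, and put $\Lambda=(\omega+3)g$. The set of *colours* is
$$\Gamma=M\times\{\text{inner},\text{outer}\}\times\{0,\dots,\Lambda\}.$$
Let $\eta=|\Gamma^{\le c}|$.

Let $\ell>c$ be a power of two. It is fixed in Lemma 9, and it also depends only on $M$. Put $d=4\ell$, let $D$ be the least power of two with $D\ge(4|M|+2)d$, and let $R=|M|\log_2D$. For a word $z$ over $\Gamma$ of length at least $\ell$, write $[z]$ for its prefix of length $\ell$.

A *mode* is a number in $\{1,2,3,4\}$. A *left tag* is a pair $(z_0,x)\in\Gamma^{\le\ell-c}\times V$. A *right tag* is a triple $(H,e,\chi)$, where $H\subseteq\Gamma^{\le c}$ is prefix-free, $e\in\Gamma^\ell$, and $\chi$ is a partial function from $\Gamma^{\le\ell}$ to $\{1,2,3,4\}\times V$.

Lemma 6, applied to the two sets of tags, gives pairwise coprime moduli $N_1,\dots,N_4$. Let $U\ge N_1N_2N_3N_4$ be a power of two, and put $L=gU$.

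### Blocks, cells and frames

A *block* is a word of the code $B=B[L]$ for $\alpha:A^*\to M$. The *trace* of a product of blocks $b_1\cdots b_n$ is the word $\alpha(b_1)\cdots\alpha(b_n)$ over the alphabet $M$. Let $B'_k$ be the codes for the product morphism $M^*\to M$. A *frame* is a product of blocks whose trace is in $B'[D]$. The frames form a prefix code $F$.

Two applications of Lemma 3 show that $Z\cap\alpha^{-1}(m)$ has star height at most two. The same holds for the products of blocks whose trace lies in $B'_k$ and has a given type.

We subdivide blocks so that their lengths can be counted cheaply. In any word, call a position *outer* if it is a $B$-boundary. Call position $i$ *inner* if an $L$-marker ends there and $(i-4L,i]$ contains no outer position. Positions of these two *kinds* are *cell boundaries*, and the factors between consecutive ones are *cells*. Whether a position is a cell boundary, and its kind, depend only on the prefix ending there. Lemmas 3–5 give the following.

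* **(C1)** The cells form a bounded language.
* **(C2)** A cell shorter than $L$ goes from an inner position to an outer one.
* **(C3)** The cell boundaries of $uv$ that lie more than $(\omega-1)L$ letters into $v$, and their kinds, do not depend on $u$.

The colour of a cell $b$ consists of $\alpha(b)$, the kind of its right endpoint, and its *weight* $\min(\lfloor|b|/U\rfloor,\Lambda)$. Write $\mathrm{col}(w)$ for the sequence of colours of the cells of $w$. Factors of such sequences are called *legal*. The weight of a word over $\Gamma$ is the sum of the weights of its letters. By (C2), two consecutive letters of a legal word have total weight at least $g$.

### What the right side of a cut does not know

Take a word in $F^R$. Let $t$ consist of its first $\ell+c$ cells. Let $s_0$ lead from there to the first outer position, with $s_0$ empty if $t$ already ends at one. By Lemma 4(b), the trace of the rest has a spine for $B'[D]$. Let $s_1,\dots,s_R\in B^*$ be the corresponding factors, and define
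$$s=s_0s_1\cdots s_R,\qquad w=ts.$$
By Lemma 4(c), $w\in F^+$. Words $w=ts$ obtained in this way are called *standard*. They will be the prefixes required by item 3.

A *variant* of $t$ is a word $\tilde t$, made of fewer than $d$ cells, such that $\tilde ts$ and $ts$ have the same cell boundaries, of the same kinds, from the beginning of $s$ onward.

**Lemma 7.** *There is a set $\mathcal P$ of $2^{O(\log^2\ell)}$ functions $\Gamma^*\to V$, with the implied constant depending only on $M$, such that the following holds. For every $\beta$, every standard word $ts$ and every $y\in V$, there is $f\in\mathcal P$ such that all variants $\tilde t$ satisfy $\tilde ts\in F^+$ and*
$$\Phi_{\tilde ts}(y)=\beta(\text{first frame of }\tilde ts)+f(\mathrm{col}(\tilde t)).$$

*Proof.* The word $\tilde ts_0$ is a product of at most $d<D$ blocks. Its trace is determined by $\mathrm{col}(\tilde t)$ and $\alpha(s_0)$. By Lemma 4(c), $\tilde ts\in F^+$, and its first frame ends with some $s_k$, where $k\geq1$ is determined by this trace and by the types of the traces of $s_1,\dots,s_R$. The second summand must be
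$$\alpha(\tilde t)\,\alpha(s_0\cdots s_k)\,\Phi_{s_{k+1}\cdots s_R}(y).$$
As a function of $\mathrm{col}(\tilde t)$, this is determined by $\alpha(s_0)$, by $R$ types and by $R$ vectors. Let $\mathcal P$ consist of the functions given by all choices of these data, with value $0$ where the recipe does not apply. There are at most $|M|\,\big(|M|(D+1)|V|\big)^R$ choices, and $D=O(\ell)$. ∎

Let $z\in\Gamma^{\ell+c}$ be legal. A *site* is a multiple $j$ of $c$ with $0\le j\le\ell-c$. It determines a factorisation
$$z=z_0h_0z_1,$$
where $|z_0|=j$ and $h_0$ is shortest with weight at least $\omega g$. Thus $|h_0|\le2\omega$. Write $\|h\|=\min(\text{weight of }h,\Lambda)$. The *alternatives* at this site are the nonempty legal words $h$ such that:

* $h$ without its last letter has weight at most $(\omega+2)g$;
* the last letters of $h$ and $h_0$ have the same kind;
* $\|h\|$ and $\|h_0\|$ differ by at most $c+1$.

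The word $h_0$ is an alternative, and all alternatives have length at most $c$.

The alternatives form a prefix-free set. Indeed, suppose that $h$ is a proper prefix of $h'$. The additional cells join two positions of the same kind, so they have weight at least $g$ by (C2). The weight of $h$ is at most $\Lambda-g$. Hence $\|h'\|\ge\|h\|+g$, which contradicts $g>2c+2$.

A *stub* is a word presented as its first $j\le\ell-c$ cells followed by fewer than $U$ letters. The colours of a stub are those of these $j$ cells.

**Lemma 8.** *Let $w=ts$ be standard, and let $\mathrm{col}(t)=z_0h_0z_1$ be the factorisation at a site. Write $w=uv$, where $u$ is a stub with colours $z_0$. For every stub $\tilde u$, with colours $\tilde z_0$, we have $\tilde uv=\tilde ts$ for a variant $\tilde t$, and $\mathrm{col}(\tilde t)=\tilde z_0hz_1$ for some alternative $h$ at this site.*

*Proof.* Let $p$ and $p'$ be the positions of $w$ where the cells of $h_0$ begin and end. Then $p'-p\ge\omega L$, so $p'$ lies more than $(\omega-1)L$ letters into $v$. By (C3), $uv$ and $\tilde uv$ have the same cell boundaries and kinds from $p'$ onward. Let $h$ be the colours of the cells of $\tilde uv$ between $\tilde z_0$ and $p'$.

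In $w$, the last boundary before $p'$ is less than $(\omega g+2\omega)U\le(\omega+1)L$ letters after $p$. By (C3) again, all boundaries of $\tilde uv$ before $p'$ are less than $(\omega+1)L$ letters into $v$. This gives the first condition on $h$, and hence $|h|\le c$. The second condition is clear.

For the third, at most $c$ cells with colours $h$ and total length $n$ satisfy
$$\min(n/U,\Lambda)-c\ \le\ \|h\|\ \le\ \min(n/U,\Lambda),$$
and the total lengths for $h$ and $h_0$ differ by less than $U$. Finally, $\tilde t$ has at most $2\ell+c<d$ cells. ∎

### The function $\beta$

A *table* is a function $\Gamma^\ell\to V$. The value of $\beta$ on a frame will be read from a table, using the colours of the first $\ell$ cells. The next lemma adapts the local lemma argument of [OAI26a, OAI26b].

**Lemma 9.** *If $\ell$ is large enough in terms of $M$, then there is a table $\tau$ with the following property. For every legal $z\in\Gamma^{\ell+c}$, every $f\in\mathcal P$ and every $x\in V$, more than $4\eta$ sites satisfy*
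$$\tau([z_0hz_1])=x-f(z_0hz_1)\qquad\text{for all alternatives }h\ne h_0.\tag{$*$}$$

*Proof.* Choose the values of $\tau$ independently and uniformly. At site $j$, the alternatives are prefix-free. So the words $[z_0hz_1]$ in $(*)$ are distinct, and each first differs from $z$ at a position in $(j,j+c]$. In particular, different sites use disjoint sets of entries.

The $\lfloor\ell/c\rfloor$ sites therefore satisfy $(*)$ independently, each with probability at least $|V|^{-\eta}$. A given triple $(z,f,x)$ fails with probability at most
$$\ell^{4\eta}\big(1-|V|^{-\eta}\big)^{\lfloor\ell/c\rfloor-4\eta}=2^{-\Omega(\ell)}.$$

Each triple uses at most $\ell\eta$ entries. An entry, together with $j$, $h$ and $h_0$, determines all but the last $2c$ letters of $z$. So an entry is used by at most $\ell\eta^2|\Gamma|^{2c}|\mathcal P||V|$ triples. Each failure event thus shares entries with only $2^{O(\log^2\ell)}$ others.

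The local lemma [EL75] says that finitely many events of probability at most $p$, each independent of the family of all but $\delta\geq 1$ others, can be avoided simultaneously if $4p\delta\le1$. This holds for large $\ell$, and all constants involved depend only on $M$. ∎

Fix such $\ell$ and $\tau$. Consider a mode $\kappa$, a left tag $\sigma=(z_0,x)$ and a right tag $\rho=(H,e,\chi)$. The *$\kappa$-demand* of $(\sigma,\rho)$ is the partial table
$$[z_0he]\mapsto x-\xi\qquad\text{for all }h\in H\text{ with }\chi(z_0h)=(\kappa,\xi).$$
It is well defined because $H$ is prefix-free and $|z_0h|\le\ell$. It has at most $\eta$ entries.

For a pair of tags $\pi$, let $\tau^\kappa_\pi$ be $\tau$ overwritten by the $\kappa$-demand of $\pi$. Let $E(\pi)$ be the set of pairs whose $\kappa$-demand agrees with $\tau^\kappa_\pi$. Apply Lemma 6 with modulus $N_\kappa$, and write $\tau^\kappa_n$ for $\tau^\kappa_{\lambda(n)}$. We obtain sets $I^\kappa_\sigma,J^\kappa_\rho$ such that, reading $n$ modulo $N_\kappa$,
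$$n\in I^\kappa_\sigma+J^\kappa_\rho\iff\tau^\kappa_n\text{ agrees with the $\kappa$-demand of }(\sigma,\rho).\tag{$**$}$$
Each table $\tau^\kappa_n$ differs from $\tau$ in at most $\eta$ entries.

It remains to say which mode and which number $n$ a frame uses. Let $W$ be the regular language obtained by taking all words and inserting, after each cell, a symbol for the kind of its right endpoint. Write $b\approx b'$ if these words over $A$ are syntactically equivalent for $W$, and agree on the value of $\alpha$, on the length modulo $N_1N_2N_3N_4$, and on the length capped at $\Lambda U$.

The *fine colour* of a cell is its $\approx$-class together with the kind of its right endpoint. Fine colours form a finite alphabet $\Delta$. Every word equivalent to a cell is itself a cell. By (C1), the class of a cell therefore has star height at most one.

Consider the following two positions in a frame.

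* The first $B'[2d]$-boundary of its trace that comes after at least $(4|M|+2)d$ blocks. This exists, because the end of the frame is such a boundary.
* The first place, after at least $9d$ cells, where a $2d$-marker over $\Delta$ ends in its sequence of fine colours, if there is one.

The *head* of the frame is the prefix ending at the earlier of these positions, with ties going to the first rule. The *mode* of the frame records two bits. One says which rule was used. The other says whether the position is *near*, meaning less than $d$ blocks (respectively, cells) beyond the threshold of that rule. For a frame $f$ with mode $\kappa$ and a head of $n$ letters, define
$$\beta(f)=\tau^\kappa_n([\mathrm{col}(f)]).$$
Any frame that begins with the head of $f$ has the same head, the same mode and the same value of $\beta$.

**Lemma 10.** *Let $ts$ be standard, and let $\tilde t$ range over variants. The mode of the first frame of $\tilde ts$ depends only on $\mathrm{col}(\tilde t)$. Its head ends at a position of $s$ that depends only on the mode.*

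*Proof.* For each rule, the candidate positions form a subset of $s$ that is common to all variants, and they are at least $2d$ blocks (respectively, cells) apart. For the first rule this follows from Lemmas 3 and 4(a), because $\tilde ts_0$ has at most $d$ blocks. For the second it follows from Lemma 5, because the markers have length $8d$.

A variant only affects where the thresholds fall in $s$. This is determined by $\mathrm{col}(\tilde t)$, which proves the first statement.

Suppose that two variants use the same rule, with thresholds $\theta\le\theta'\le\theta+d$, and select different positions $i<i'$. Then $i<\theta'\le\theta+d$, so $i$ is near. Also $i'\ge i+2d\ge\theta'+d$, so $i'$ is not near. The modes therefore differ. ∎

### Finding a cut

Let $P_x$ be the set of words $u$ that can be presented as a stub, with colours $z_0$ say, such that
$$|u|\in I^\kappa_{(z_0,x)}\quad\text{modulo }N_\kappa,\quad\text{for all four modes }\kappa.$$
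This language is regular, and it is bounded by (C1), so it has star height at most one. Call a word $v$ *correct for $y$* if $P_{\tilde x}\,v\subseteq K_{\tilde x,y}$ for every $\tilde x\in V$.

**Proposition 11.** *If $w$ is standard and $\Phi_w(y)=x$, then $w=uv$ with $u\in P_x$ and $v$ correct for $y$.*

*Proof.* Write $w=ts$, put $z=\mathrm{col}(t)$, and take $f$ from Lemma 7. For each mode $\kappa$ that arises from a variant, let $n_\kappa$ be the position given by Lemma 10, measured from the beginning of $w$. For other modes put $n_\kappa=0$.

The four tables $\tau^\kappa_{n_\kappa}$ differ from $\tau$ in at most $4\eta$ entries altogether. Different sites use disjoint entries in $(*)$. By Lemma 9, some site therefore satisfies $(*)$ for all four tables. Let $z=z_0h_0z_1$ be the factorisation at this site.

Put $\sigma=(z_0,x)$ and $\rho=(H,e,\chi)$. Here $H$ is the set of alternatives, and $e$ lists the colours of the $\ell$ cells of $w$ that follow $h_0$. For $z'\in\Gamma^{\le\ell}$, if $z'z_1=\mathrm{col}(\tilde t)$ for some variant $\tilde t$, define
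$$\chi(z')=\big(\text{mode of the first frame of }\tilde ts,\ f(z'z_1)\big).$$
This is well defined by Lemma 10. Otherwise $\chi(z')$ is undefined.

Each table $\tau^\kappa_{n_\kappa}$ agrees with the $\kappa$-demand of $(\sigma,\rho)$. For $h\ne h_0$ this is $(*)$, since $[z_0he]=[z_0hz_1]$. For $h=h_0$, the demand says that $\beta$ has value $x-f(z)$ on the first frame of $w$, which holds by Lemma 7.

By $(**)$, we have $n_\kappa\in I^\kappa_\sigma+J^\kappa_\rho$ for all $\kappa$. The prefixes of $w$ that are stubs with colours $z_0$ have $U$ consecutive lengths. By the Chinese remainder theorem, one of them, say $u$, satisfies
$$|u|\in I^\kappa_\sigma\quad\text{and}\quad n_\kappa-|u|\in J^\kappa_\rho\qquad\text{for all }\kappa.$$
In particular $u\in P_x$. Write $w=uv$.

To show that $v$ is correct, take any $\tilde u\in P_{\tilde x}$, with left tag $\tilde\sigma=(\tilde z_0,\tilde x)$. By Lemma 8, $\tilde uv=\tilde ts$ for a variant with colours $\tilde z_0hz_1$, where $h\in H$. Let $\kappa$ be the mode of its first frame. By Lemma 10, the head of this frame has length
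$$n=|\tilde u|+(n_\kappa-|u|)\ \in\ I^\kappa_{\tilde\sigma}+J^\kappa_\rho .$$
By $(**)$, the table $\tau^\kappa_n$ agrees with the $\kappa$-demand of $(\tilde\sigma,\rho)$. The value of $\beta$ on this frame is therefore
$$\tau^\kappa_n([\tilde z_0he])=\tilde x-f(\tilde z_0hz_1).$$
Lemma 7 gives $\tilde uv\in K_{\tilde x,y}$. ∎

### The star height of the pieces

**Lemma 12.** *The languages $F\cap K_{x,y}$ have star height at most two. For every $y$, there is a language $Q_y$ of star height at most two, consisting of words correct for $y$, that contains every word $v$ constructed for $y$ in Proposition 11.*

*Proof.* We first show how to replace part of a head. Traces, frames, heads and $\beta$ can all be computed by a finite automaton from the sequence of fine colours. So for words that end at a cell boundary, membership in $K_{x,y}$ is given by a regular language over $\Delta$. In particular, $K_{x,y}$ is regular.

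Take a congruence of finite index on $\Delta^*$ that saturates these languages over $\Delta$. Refine it so that it also determines the value, in the syntactic monoid of $W$, of the corresponding word with boundary symbols inserted. Replacing consecutive cells of a word by cells with a congruent sequence of fine colours then keeps the other cells intact, and preserves membership in every $K_{x,y}$.

By the second rule for heads and Lemma 5, the factors of fine colour sequences of heads lie in a fixed regular bounded language over $\Delta$. Let $a$ be a sequence of consecutive cells of a head. Intersect its congruence class with this bounded language, and substitute for each fine colour its $\approx$-class. We obtain a language $X(a)$ of replacements for $a$, which contains $a$ and has star height at most two. Only finitely many languages arise in this way.

Now write a frame $f\in K_{x,y}$ as $ao$, where $a$ is its head. Let $O$ be the left quotient of $F\cap\alpha^{-1}(\alpha(f))$ by $a$. Then
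$$f\in X(a)\,O\subseteq F\cap K_{x,y},$$
where we also let the congruence saturate the fine colour sequences of frames. These products have star height at most two, and there are finitely many of them. This proves the first statement.

Next let $w=uv=ts$ be as in Proposition 11, and write $v=v_0s_0s_1\cdots s_R$. For a variant $\tilde t$, every frame of $\tilde ts$ except the first begins where some $s_k$ begins. Let $a_k$ be the longest prefix of $s_k$ that is contained in a head of $\tilde ts$ for some variant $\tilde t$. Write $s_k=a_ko_k$. No such head meets $o_k$.

Define languages $O_k\ni o_k$ as follows. If $o_k$ is empty, then $O_k=\{\varepsilon\}$. Otherwise:

* For $k\ge1$, the language $O_k$ consists of the words $o$ such that $a_ko$ is a product of blocks whose trace lies in $B'_k$ and has the same type as the trace of $s_k$.
* The language $O_0$ consists of the words $o$ with $\alpha(o)=\alpha(o_0)$ that complete the unfinished block at the end of $ta_0$.

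By Lemma 3 and closure under quotients, these languages have star height at most two and come from a finite family.

The word $v_0$ is a factor of a product of $\ell+c$ cells, so it lies in a fixed regular bounded language. Let $Y$ consist of the words of that language which are syntactically equivalent to $v_0$ for all the $K_{x',y'}$. We claim that every word of
$$Y\cdot X(a_0)O_0\cdot X(a_1)O_1\cdots X(a_R)O_R\tag{$\dagger$}$$
is correct for $y$.

Fix $\tilde u\in P_{\tilde x}$, so that $\tilde uv\in K_{\tilde x,y}$. First replace each $o_k$ by a word of $O_k$. When preceded by $uv_0$, the new $s_0$ still leads to the first outer position. By (C3), the same is true when it is preceded by $\tilde uv_0$. The traces of the new $s_1,\dots,s_R$ form a spine with unchanged types. By Lemma 4(c), the frames end at the same $s_k$ as before. They have the same values under $\alpha$ and the same heads, so $\Phi$ is unchanged.

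Next replace each $a_k$ by a word of $X(a_k)$, and finally replace $v_0$ by a word of $Y$. Each step preserves membership in $K_{\tilde x,y}$, which proves the claim.

The product $(\dagger)$ contains $v$ and has star height at most two. There are finitely many such products, and we let $Q_y$ be their union. ∎

We have now checked item 1 in the definition of a cutting system. Item 2 holds because the words of $Q_y$ are correct for $y$. Item 3 follows from Proposition 11 and Lemma 12, since every word of $F^R$ has a standard prefix. This proves Theorem 2, and with it Theorem 1.

## References

[Boj17] M. Bojańczyk. Star height via games. arXiv:1708.03603, 2017.

[BPR10] J. Berstel, D. Perrin and C. Reutenauer. *Codes and Automata*. Cambridge University Press, 2010.

[DS66] F. Dejean and M.-P. Schützenberger. On a question of Eggan. *Information and Control* 9, 1966.

[Egg63] L. C. Eggan. Transition graphs and the star-height of regular events. *Michigan Mathematical Journal* 10, 1963.

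[EL75] P. Erdős and L. Lovász. Problems and results on 3-chromatic hypergraphs and some related questions. In *Infinite and Finite Sets*, 1975.

[FW65] N. J. Fine and H. S. Wilf. Uniqueness theorems for periodic functions. *Proceedings of the AMS* 16, 1965.

[GH08] H. Gruber and M. Holzer. Finite automata, digraph connectivity, and regular expression size. In *ICALP*, 2008.

[GS66] S. Ginsburg and E. H. Spanier. Bounded regular sets. *Proceedings of the AMS* 17, 1966.

[Hai73] J. A. Haight. Difference covers which have small $k$-sums for any $k$. *Mathematika* 20, 1973.

[Has88] K. Hashiguchi. Algorithms for determining relative star height and star height. *Information and Computation* 78, 1988.

[Kir05] D. Kirsten. Distance desert automata and the star height problem. *RAIRO Theoretical Informatics and Applications* 39, 2005.

[Kri82] W. Krieger. On the subsystems of topological Markov chains. *Ergodic Theory and Dynamical Systems* 2, 1982.

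[OAI26a] OpenAI. Generalized star height at most three. Preprint, github.com/openai/math, September 2026.

[OAI26b] OpenAI. Generalized star height at most four. Preprint, github.com/openai/math, September 2026.

[PST92] J.-É. Pin, H. Straubing and D. Thérien. Some results on the generalized star-height problem. *Information and Computation* 101, 1992.
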